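\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb}

\begin{document}

\title{Instability of thin-shell wormholes associated with global cosmic strings for arbitrary matter at the throat}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study the linear stability of cylindrical thin-shell wormholes that join two equal global string exteriors, including the gravitational waves neglected in earlier treatments. We prove that every such wormhole whose area flares out at the throat has an exponentially growing mode, whatever the equations of state of the shell, and we bound the growth rate from below. The flare-out condition is the exact threshold: beyond it, an open set of barotropic shells has no growing mode within the symmetry class considered. The instability extends to exteriors without boost invariance and to strings with a positive cosmological constant.\\

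\noindent
PACS number(s): 04.20.Gz, 11.27.+d, 04.30.-w
\end{abstract}

\section{Introduction}

Since the work of Morris and Thorne \cite{motho}, a central question about traversable wormholes has been whether some kind of matter can hold them in stable equilibrium. The question is most tractable for the thin-shell wormholes of Visser \cite{mvis}, in which two spacetimes are glued along a layer that carries all the exotic matter. In spherical symmetry, Birkhoff's theorem keeps a vacuum exterior static while the layer moves. Poisson and Visser \cite{poisson} used this fact to show that suitable equations of state give radial stability, and Garcia \textit{et al.} \cite{garcia} extended the method to general spherical geometries. When the exterior has its own dynamics, it must be perturbed as well. Gonz\'alez \textit{et al.} \cite{ggs} and Bronnikov \textit{et al.} \cite{bfz} found growing modes of smooth scalar field wormholes, using variables that are regular where the area is extremal. Recently, coupled perturbations of shell and exterior have revealed instabilities of spherical shells \cite{pitre} and, numerically, of Einstein--scalar--Gauss--Bonnet wormholes with specific shell actions \cite{tang}. Andrade \textit{et al.} \cite{andrade} showed that a gravitational field can be unstable even if it is bounded by a wall whose induced metric is held fixed.\\

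Global cosmic strings arise when a global $U(1)$ symmetry is broken, and their Goldstone field curves spacetime far from the core \cite{vilbook}. The static boost invariant exterior, found by Cohen and Kaplan \cite{coka}, ends at a curvature singularity. Gregory \cite{greg} showed that a time dependent metric can have a horizon instead, whose stability was examined by Wang and Nogales \cite{wano}. Static exteriors without boost invariance were discussed in Refs. \cite{boli,senba}. The property of the Cohen--Kaplan geometry that matters here is that the area of the coaxial cylinders reaches a maximum at a finite radius. The same happens in the Linet--Tian spacetimes with a positive cosmological constant \cite{liti}, whose instability in the absence of shells was studied by Gleiser \cite{gleiser}.\\

Eiroa and Simeone \cite{eisi} built thin-shell wormholes from local strings, and Bejarano, Eiroa and Simeone \cite{bes} did so from global ones. The latter authors kept the exterior static and imposed on the moving shell the relations between stresses and energy density that hold at rest. They found that a perturbed throat drifts monotonically. Under the same hypotheses, this was later proved for all static cylindrical metrics \cite{eisi2}, and Richarte \cite{richarte} treated strings with a positive cosmological constant. Mazharimousavi \textit{et al.} \cite{mha} allowed for general barotropic equations of state and obtained regions of stability; see also Refs. \cite{eisi3,forghani}. To our knowledge, all the stability analyses of cylindrical thin-shell wormholes leave the exterior unperturbed. However, cylindrical symmetry admits gravitational waves, and Kurita and Nakao \cite{kuna} found growing modes of an ordinary cylindrical shell when these are included. Here we drop both hypotheses of Ref. \cite{bes} and use the full linearized field equations. We prove that all the wormholes of Ref. \cite{bes} are exponentially unstable, for any matter on the shell. The growing mode is odd under the exchange of the two sides, so it leaves the induced metric unchanged and the shell cannot react to it. Sec. \ref{worm} describes the geometries, Sec. \ref{stab} contains the stability analysis, and Sec. \ref{disc} discusses its scope. We set $c=\hbar=G=1$.

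\section{Thin-shell wormholes}\label{worm}

Outside the core the scalar field is $\phi=Fe^{i\theta}$ and, with the normalization of Ref. \cite{bes}, the Einstein equations are $R_{\mu\nu}=\kappa\,\partial_\mu\theta\,\partial_\nu\theta$, where $\kappa=16\pi F^2$. We consider metrics of the form
\begin{equation}
ds^2=e^{-2\psi}\left(-N^2dt^2+L^2d\eta^2+W^2d\theta^2\right)+e^{2\psi}dz^2,
\label{metric}
\end{equation}
with all functions depending on $t$ and $\eta$. The area of a cylinder per unit of $z$ is $2\pi W$, and the Goldstone equation $\Box\theta=0$ holds identically. By the usual reduction along $z$, the function $\psi$ is a massless field on the three-dimensional metric in parentheses, whose Ricci tensor is $2\,d\psi\otimes d\psi+\kappa\,d\theta\otimes d\theta$. Writing $J=L/N$, and using a dot for $\partial_t$ and a prime for $\partial_\eta$, we have
\begin{align}
(W\psi'/J)'&=\partial_t(JW\dot\psi),\label{f1}\\
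\dot W'-\frac{N'}{N}\dot W-\frac{\dot L}{L}W'&=-2W\dot\psi\psi',\label{f2}\\
W''-\frac{L'}{L}W'-J^2\frac{\dot L}{L}\dot W&=-W\left(\psi'^2+J^2\dot\psi^2\right)-\frac{\kappa L^2}{2W},\label{f3}\\
J^2\left(\ddot W-\frac{\dot N}{N}\dot W\right)-\frac{N'}{N}W'&=-W\left(\psi'^2+J^2\dot\psi^2\right)+\frac{\kappa L^2}{2W}.\label{f4}
\end{align}
The only equation omitted is the $\theta\theta$ component of the three-dimensional Einstein equations. By the Bianchi identity, its product with the gradient of $W$ follows from Eqs. (\ref{f1})--(\ref{f4}). In our backgrounds $W'$ has a single zero, so this equation and its linearization hold everywhere by continuity.

For each constant $m\neq0$ there is a static solution
\begin{equation}
N=e^{-\eta},\quad \psi=-m\eta,\quad W=W_0\left(ye^{-y}\right)^{m^2/2},\quad J=\sqrt{\frac{2m^2}{\kappa}}\;W,\qquad y\equiv e^{-2\eta}.
\label{static}
\end{equation}
It is checked by using
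\begin{equation}
w\equiv\frac{W'}{W}=\frac{J'}{J}=m^2(y-1),\qquad \frac{\kappa L^2}{W^2}=2m^2y=-w'.
\label{w}
\end{equation}
The area has its maximum at $\eta=0$ and tends to zero as $\eta\to\infty$, which lies at a finite distance. The boost invariant solution has $m=1/2$. In this case we put $\ln x_s=2/\kappa$ and
\begin{equation}
e^{-\eta}=\frac{2\ln(x_s/x)}{\sqrt{\ln x_s}},
\label{etax}
\end{equation}
and after a constant rescaling of $t$ and $z$ we recover the Cohen--Kaplan metric in the form used in Ref. \cite{bes},
\begin{equation}
ds^2=\left(1-\frac{\ln x}{\ln x_s}\right)(-dt^2+dz^2)+\gamma^2e^{-\ln^2x/\ln x_s}\left(1-\frac{\ln x}{\ln x_s}\right)^{-1/2}(dx^2+x^2d\theta^2),
\label{ck}
\end{equation}
with $\gamma\propto W_0$. The core has radius $x\approx1$, the singularity is at $x_s$, and $\eta=0$ corresponds to $x_{wh}=x_s\exp(-\sqrt{\ln x_s}/2)$.

The wormhole consists of two copies $\mathcal M^\pm$ of the region $\eta\geq\eta_a$, glued along their boundaries. For $m=1/2$ we call $a$ the value of $x$ at the throat. The area flares out when $\eta_a<0$, that is, when $a<x_{wh}$, and these are the wormholes of Ref. \cite{bes}. The circumference $2\pi We^{-\psi}$ of the metric (\ref{ck}) increases at all radii, so the configurations with $a>x_{wh}$ are still wormholes in the weaker sense of Bronnikov and Lemos \cite{brle}.

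Let the shell be at $\eta=\eta_a+\zeta_\pm(t)$ in $\mathcal M^\pm$. On each side we take the normal that points away from the throat. To first order in the departure from a static configuration, the extrinsic curvature is
\begin{equation}
K^\tau_\tau=\frac{(\ln N-\psi)'+J^2\ddot\zeta}{\ell},\qquad
K^\theta_\theta=\frac{(\ln W-\psi)'}{\ell},\qquad
K^z_z=\frac{\psi'}{\ell},
\label{K}
\end{equation}
where $\tau$ is the proper time, $\ell=Le^{-\psi}$, and the perturbed functions are evaluated at the displaced shell. The junction conditions \cite{israel} require the two induced metrics to agree, and they give the surface energy density and pressures:
\begin{equation}
8\pi\sigma=-\sum_\pm(K^\theta_\theta+K^z_z),\quad
8\pi p_\theta=\sum_\pm(K^\tau_\tau+K^z_z),\quad
8\pi p_z=\sum_\pm(K^\tau_\tau+K^\theta_\theta).
\label{lanczos}
\end{equation}
At rest $\sigma=-w/(4\pi\ell)$, which is negative precisely when the area flares out. The Goldstone field is continuous and has no normal derivative, so it adds no condition.

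Our only assumption on the matter of the shell is the usual one for thin shells: it feels gravity through the induced metric alone. Its equilibrium state therefore remains a solution of its equations of motion when that metric is unchanged. This holds for fluids and elastic media with any equations of state, with or without viscosity, for equations of state that depend explicitly on the circumference, and for fields confined to the shell.

\section{Stability analysis}\label{stab}

\subsection{Perturbations of the exterior}\label{ext}

Since $\psi'\neq0$, a change of $\eta$ sets $\delta\psi=0$, and a change of $t$ keeps the metric diagonal. This gauge is regular at $\eta=0$, which is not true of the gauge $\delta W=0$; the analogous point for smooth throats was made in Refs. \cite{ggs,bfz}. We write
\begin{equation}
\delta N=NA,\qquad \delta L=LB,\qquad \delta W=WC,
\end{equation}
where $N$, $L$, $W$ and $J$ now denote the background functions. The quantity $C$ is gauge invariant, because it is the relative change of the area at fixed $\psi$.

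Eq. (\ref{f1}) gives $(A-B+C)'=0$, and a reparametrization of $t$ makes $B=A+C$. Eqs. (\ref{f2}) and (\ref{f3}) then state that the $t$ and $\eta$ derivatives of $C'+C-wA$ vanish. The resulting constant describes a static perturbation and is zero for any mode proportional to $e^{st}$ with $s\neq0$, so we drop it. Together with Eq. (\ref{f4}), this leaves
\begin{equation}
C'+C=wA,\qquad J^2\ddot C=wA'-C'+2m^2yA.
\label{AC}
\end{equation}
We introduce two new unknowns $R$ and $\Phi$, and a background function $T$, by
\begin{equation}
C=m^2(1+y)R,\qquad A=\Phi-R,\qquad T=\tanh\eta=\frac{1-y}{1+y}.
\label{subs}
\end{equation}
Using $y'=-2y$, $w=-m^2(1+y)T$ and $T'=4y/(1+y)^2$, Eqs. (\ref{AC}) become
\begin{equation}
R'=-T\Phi,\qquad J^2\ddot R=T'\Phi-T\Phi'.
\label{system}
\end{equation}
Now define
\begin{equation}
H\Phi=-\left(J^{-2}\Phi'\right)'+J^{-2}U\Phi,\qquad U=\frac{T''-2wT'}{T}=-2T'\left(1+\frac wT\right).
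\label{H}
\end{equation}
The function $U$ is smooth and bounded on $[\eta_a,\infty)$, because $w(0)=0$. By construction $HT=0$, and therefore $[J^{-2}(T'\Phi-T\Phi')]'=T\,H\Phi$. Eliminating $R$ from Eqs. (\ref{system}), we obtain the wave equation
\begin{equation}
\ddot\Phi=-H\Phi.
\label{wave}
\end{equation}
Conversely, take any solution of $H\Phi=-s^2\Phi$ with $s\neq0$ and set $R=(T'\Phi-T\Phi')/(s^2J^2)$. Then $e^{st}(R,\Phi)$ satisfies Eqs. (\ref{system}), and hence all the linearized field equations.

To find the behaviour of a mode as $\eta\to\infty$, we use the variable $\varrho=\eta-\tanh\eta$ in the region $\eta>0$. Eqs. (\ref{system}) give
\begin{equation}
\frac{d^2R}{d\varrho^2}=\frac{s^2J^2}{T^4}R,\qquad \Phi=-T\frac{dR}{d\varrho}.
\label{asym}
\end{equation}
An equation $d^2R/d\varrho^2=VR$ with $\int^\infty\varrho|V|d\varrho<\infty$ has one solution with $R\to1$ and $dR/d\varrho\to0$, and another with $R/\varrho\to1$ and $dR/d\varrho\to1$ \cite{hartman}. This applies here, since $J'/J$ tends to a negative constant. For the first solution $A$, $B$ and $C$ are bounded. Integrating Eq. (\ref{asym}) from infinity shows that it has $\Phi=O(J^2)$, and then $\Phi'=O(J^2)$ by Eqs. (\ref{system}). For the second solution $\Phi\to-1$ and $C$ diverges, so it is not a small perturbation. We admit only bounded modes. We have just shown that these are exactly the modes with $\Phi\in L^2(d\eta)$.

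\subsection{Odd perturbations}\label{odd}

A perturbation is even if $(A,B,C,\zeta)$ are equal on the two sides, and odd if they are opposite. On the shell, $\psi$ changes by $-m\zeta$ and $\ln W$ by $C+w\zeta$. Both changes must be the same on the two sides, so an odd perturbation has $\zeta=0$ and $C(\eta_a)=0$. For a mode, the last condition reads
\begin{equation}
T'\Phi-T\Phi'=0\qquad\text{at }\eta=\eta_a.
\label{bc}
\end{equation}
The proper times of the two sides are matched by a first order shift between their time coordinates, which has no linear effect on a static background. Thus the induced metric, written in terms of $\tau$, is unperturbed. The changes of the extrinsic curvature are opposite on the two sides and cancel in Eqs. (\ref{lanczos}), so $\sigma$, $p_\theta$ and $p_z$ are unperturbed too. Hence every solution of $H\Phi=-s^2\Phi$ that obeys Eq. (\ref{bc}) solves all the bulk, junction and matter equations, with the matter left in its equilibrium state. Each side behaves as if it were bounded by a Dirichlet wall of the kind studied in Ref. \cite{andrade}.

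We first show that a growing solution exists when $\eta_a<0$. Let $Z$ be the solution of the regular equation $HZ=0$ that is given for $\eta>0$ by
\begin{equation}
Z=T\int_\eta^\infty\frac{J^2}{T^2}\,d\tilde\eta.
\label{Z}
\end{equation}
Both $Z$ and $Z'$ are $O(J^2)$ at infinity. The constancy of the Wronskian gives
\begin{equation}
T'Z-TZ'=J^2
\label{wronski}
\end{equation}
for all $\eta$, and in particular $Z(0)=J(0)^2>0$. Consider on $L^2(\eta_a,\infty)$ the operator
\begin{equation}
(\mathcal Gf)(\eta)=Z(\eta)\int_{\eta_a}^\eta Tf\,d\tilde\eta+T(\eta)\int_\eta^\infty Zf\,d\tilde\eta .
\end{equation}
Its kernel $T(\min\{\eta,\tilde\eta\})\,Z(\max\{\eta,\tilde\eta\})$ is real, symmetric and continuous. It is also square integrable, because $|T|<1$ and $Z$ decays exponentially. So $\mathcal G$ is compact and self-adjoint. For continuous $f$, differentiation and Eq. (\ref{wronski}) show that $H\mathcal Gf=f$ and that $\mathcal Gf$ obeys Eq. (\ref{bc}).

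On a short interval $(-\epsilon,0)\subset(\eta_a,0)$ we have $T<0$ and $Z>0$. The kernel is negative when both arguments lie there, so $\int f\,\mathcal Gf\,d\eta<0$ for any nonzero $f\geq0$ supported in that interval. By the spectral theorem, $\mathcal G$ has a negative eigenvalue, which we write as $-1/s_*^2$ with $s_*>0$. The eigenfunction $\Phi_*=-s_*^2\,\mathcal G\Phi_*$ is continuous and hence smooth. It belongs to $L^2$, obeys Eq. (\ref{bc}), and satisfies $H\Phi_*=-s_*^2\Phi_*$. It is therefore a bounded mode that grows as $e^{s_*t}$.

Next we show that there is no other. Let $\eta_a\neq0$, and let $\mathcal D$ be the space of continuous, piecewise smooth functions with $f,f'=O(J^2)$ at infinity. On $\mathcal D$ we define
\begin{equation}
Q(f,g)=\int_{\eta_a}^\infty\frac{f'g'+Ufg}{J^2}\,d\eta+\left.\frac{T'fg}{J^2T}\right|_{\eta_a}.
\end{equation}
If $f$ is smooth, an integration by parts gives
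\begin{equation}
Q(f,g)=\int_{\eta_a}^\infty g\,Hf\,d\eta+\left.\frac{(T'f-Tf')\,g}{J^2T}\right|_{\eta_a}.
\label{parts}
\end{equation}
A bounded odd mode thus has $Q(\Phi,\bar\Phi)=-s^2\|\Phi\|^2$, where the norm is that of $L^2$. So $s^2$ is real and $\Phi$ can be taken real. Moreover, $HT=0$ implies
\[
\frac{f'^2+Uf^2}{J^2}=\frac1{J^2}\left(f'-\frac{T'}{T}f\right)^2+\left(\frac{T'f^2}{J^2T}\right)',
\]
and therefore, for real $f\in\mathcal D$,
\begin{equation}
Q(f,f)=\int_{\eta_a}^\infty\frac{1}{J^2}\left(f'-\frac{T'}{T}f\right)^2d\eta\geq0\qquad\text{if }\eta_a>0\text{ or }f(0)=0.
\label{positive}
\end{equation}
For $\eta_a>0$ this excludes growing odd modes. For $\eta_a<0$, suppose that some $f\in\mathcal D$ orthogonal to $\Phi_*$ had $Q(f,f)<0$. By Eq. (\ref{parts}) we have $Q(\Phi_*,f)=0$, so $Q$ would be negative definite on the plane spanned by $f$ and $\Phi_*$. That plane contains a nonzero function that vanishes at $\eta=0$, which contradicts Eq. (\ref{positive}). Hence $Q$ is nonnegative on the orthogonal complement of $\Phi_*$, and
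\begin{equation}
Q(f,f)\geq-s_*^2\|f\|^2\qquad\text{for all real }f\in\mathcal D.
\label{rayleigh}
\end{equation}
A bounded odd mode with $s^2\neq s_*^2$ is orthogonal to $\Phi_*$ by Eq. (\ref{parts}), so it cannot grow. One with $s^2=s_*^2$ is proportional to $\Phi_*$ by Eq. (\ref{bc}).

Eq. (\ref{positive}) also shows that $\Phi_*(0)\neq0$, and then $C(0)\neq0$ by Eqs. (\ref{system}). The mode is therefore not a coordinate effect: the maximal area increases on one side of the throat and decreases on the other. We have proved our main result.

\medskip\noindent\textbf{Theorem 1.} \textit{Consider the wormhole made from two copies of any exterior (\ref{static}), in particular of the global string metric (\ref{ck}). If the area flares out at the throat $(\eta_a<0)$, then for any matter on the shell the linearized field equations have a bounded solution that grows as $e^{s_*t}$ and is not pure gauge. The rate $s_*>0$ is independent of the matter, and this is the only bounded odd mode that grows. If $\eta_a>0$, no bounded odd mode grows.}

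\subsection{Growth rate and role of the singularity}\label{rate}

For $m=1/2$ we write $J^2=J_0^2(ye^{-y})^{1/4}$. Then $[J^2/(1-y)]'=-J^2/(2T^2)$, so that Eq. (\ref{Z}) gives
\begin{equation}
Z=\frac{2J^2}{1+y}>0,
\label{Zck}
\end{equation}
which holds for all $\eta$ by analyticity. Let $\eta_a<0$ and $Y=\max\{-T,0\}$. From Eqs. (\ref{wronski}), (\ref{parts}) and (\ref{positive}),
\[
Q(Y,Y)=0,\qquad Q(Z,Y)=-1,\qquad Q(Z,Z)=\frac{Z(\eta_a)}{T(\eta_a)}<0.
\]
The function $f=Z+kY$, with $k=\|Z\|/\|Y\|$, has $Q(f,f)<-2k$ and $\|f\|\leq2\|Z\|$. Thus Eq. (\ref{rayleigh}) yields
\begin{equation}
s_*^2>\frac{1}{2\|Z\|\,\|Y\|}.
\end{equation}
Here $\|Y\|^2=|\eta_a|-\tanh|\eta_a|$, and
\[
\|Z\|^2<2J_0^4\int_0^\infty\frac{y^{-1/2}e^{-y/2}}{(1+y)^2}\,dy=J_0^4\int_0^\infty y^{-1/2}e^{-y/2}\,dy=\sqrt{2\pi}\,J_0^4 .
\]
The first equality holds because $y^{-1/2}e^{-y/2}[(1+y)^{-2}-1/2]$ is the derivative of $y^{1/2}e^{-y/2}/(1+y)$. A natural unit of time is the time that light takes to go from the throat to the singularity,
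\[
t_s=\int_{\eta_a}^\infty J\,d\eta>\frac{J_0}{2}\int_0^1y^{-7/8}\left(1-\frac y8\right)dy=\frac{71}{18}J_0 .
\]
Since $(71/18)\,2^{-1/2}(2\pi)^{-1/8}>2.2$, we arrive at
\begin{equation}
s_*t_s>\frac{2.2}{\left(|\eta_a|-\tanh|\eta_a|\right)^{1/4}},\qquad |\eta_a|=\ln\frac{2\ln(x_s/a)}{\sqrt{\ln x_s}} .
\label{bound}
\end{equation}
The rate diverges as $a\to x_{wh}$. For the value $\ln x_s=137$ quoted in Ref. \cite{bes}, every throat with $1\leq a<x_{wh}$ has $|\eta_a|<3.16$, and so $s_*t_s>1.8$.

Two arguments show that the growth is not produced by the singularity. The first uses causality. Take the initial values of $R$ and $\dot R$ for the growing mode, and multiply them by a smooth cutoff equal to one for $\eta\leq\eta_1$ and to zero for $\eta\geq\eta_1+1$, with $\eta_1>0$. Define the initial values of $\Phi$ and $\dot\Phi$ by the first of Eqs. (\ref{system}) and its time derivative. These data are smooth, satisfy the constraints, and vanish near the singularity. The characteristics of Eq. (\ref{wave}) are $dt=\pm J\,d\eta$, so at the throat the solution coincides with the growing mode up to the time $\int_{\eta_a}^{\eta_1}J\,d\eta$. As $\eta_1$ is arbitrary, the perturbation of the extrinsic curvature is amplified by a factor as close as we wish to $e^{s_*t_s}$, whatever condition is imposed at $x_s$.

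The second argument is an example with no singularity. For $m=1$ and $\rho=e^{-\eta}$, the exterior (\ref{static}) is
\begin{equation}
ds^2=-dt^2+W_0^2e^{-\rho^2}\left(\frac2\kappa\,d\rho^2+d\theta^2\right)+\rho^2dz^2,
\end{equation}
which closes smoothly at $\rho=0$ if $z$ has period $2\pi W_0\sqrt{2/\kappa}$. In the variable $y=\rho^2$, Eq. (\ref{asym}) has a regular singular point at $y=0$ with both exponents equal to zero, so its bounded solution is analytic there. Then $A$, $C$ and $B/y=R+(2/T)\,dR/dy$ are analytic functions of $\rho^2$. The growing mode of Theorem 1 is thus smooth on the whole of each side, including $\rho=0$.

\subsection{Even perturbations}\label{even}

The perturbations considered in Ref. \cite{bes} are even. We now treat this sector for $m=1/2$, in order to compare with earlier results and to show that the threshold in Theorem 1 cannot be improved. Let $\xi=R+\zeta$, where all quantities are evaluated at $\eta_a$. The relative change of the circumference of the throat is $(1+y)\xi/4$, and that of $\ell$ is
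\[
B+\left(w-\tfrac12\right)\zeta=\Phi+\frac{y-3}{4}\,\xi .
\]
By Eqs. (\ref{lanczos}), $4\pi(p_\theta-p_z-\sigma)=2K^z_z$ and $4\pi(\sigma+p_z)=K^\tau_\tau-K^z_z$. With the help of Eqs. (\ref{K}), (\ref{system}) and (\ref{Zck}), we find
\begin{align}
4\pi\ell\,\delta\sigma&=-C'-w'\zeta+w\,\frac{\delta\ell}{\ell}=M\xi,\\
4\pi\ell\,\delta(p_\theta-p_z-\sigma)&=\frac{\delta\ell}{\ell}=\Phi+\frac{y-3}{4}\,\xi,\\
4\pi\ell\,\delta(\sigma+p_z)&=A'+J^2\ddot\zeta=J^2\ddot\xi+(1+T)D,
\end{align}
where
\[
M=\frac{(y+1)(y+3)}{16},\qquad D=\Phi'-\frac{Z'}{Z}\Phi,\qquad \frac{Z'}{Z}=\frac{y^2+4y-1}{2(1+y)} .
\]
For barotropic matter, $\delta p_\theta=\chi_\theta\,\delta\sigma$ and $\delta p_z=\chi_z\,\delta\sigma$ with constant $\chi_\theta$ and $\chi_z$. The junction conditions then reduce to
\begin{equation}
\Phi=-\Gamma\xi,\qquad J^2\left(\ddot\xi+\Omega^2\xi\right)=-(1+T)D,
\label{evenbc}
\end{equation}
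with
\[
\Gamma=(1+\chi_z-\chi_\theta)M+\frac{y-3}{4},\qquad \Omega^2=-\frac{(1+\chi_z)M}{J^2}.
\]
An unperturbed exterior has $\Phi=0$, so it is compatible with a moving throat only on the line $\Gamma=0$ of the $(\chi_\theta,\chi_z)$ plane. Any other barotropic shell perturbs the exterior at first order, however slowly it moves. The equations of state of Ref. \cite{bes} correspond to $\Gamma=0$ and $\chi_z=-1$. They give $\ddot\xi=0$, which is the linearization of the drift found there.

Since $HZ=0$, Eq. (\ref{wave}) can be written as $\ddot\Phi=Z^{-1}(ZJ^{-2}D)'$. For a bounded mode, the time derivative of $\int(|\dot\Phi|^2+J^{-2}|D|^2)\,d\eta$ is then the value of $-2J^{-2}\,\mathrm{Re}(\bar D\dot\Phi)$ at $\eta_a$. It follows from Eqs. (\ref{evenbc}) that
\begin{equation}
\mathcal E=\int_{\eta_a}^\infty\left(|\dot\Phi|^2+\frac{|D|^2}{J^2}\right)d\eta+\frac{\Gamma}{1+T(\eta_a)}\left(|\dot\xi|^2+\Omega^2|\xi|^2\right)
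\end{equation}
is conserved. For a mode, $\mathcal E$ is also proportional to $e^{2t\,\mathrm{Re}\,s}$, so it must vanish if $\mathrm{Re}\,s>0$. When $\Gamma>0$ and $\Omega^2\geq0$, this forces $\Phi=0$ and $\xi=0$, and then $R=0$ and $\zeta=0$. The linear problem is invariant under the exchange of the two sides, so any mode is the sum of an even one and an odd one. Together with Theorem 1, this proves the following.

\medskip\noindent\textbf{Theorem 2.} \textit{For the global string metric (\ref{ck}), let the shell be barotropic with}
\begin{equation}
\chi_z\leq-1,\qquad \chi_\theta<1+\chi_z+\frac{4(y_a-3)}{(y_a+1)(y_a+3)},\qquad y_a=\frac{4\ln^2(x_s/a)}{\ln x_s}.
\label{window}
\end{equation}
\textit{Then no bounded even mode grows. Among the bounded perturbations that preserve the form (\ref{metric}), there is exactly one exponentially growing mode if $a<x_{wh}$, and there is none if $a>x_{wh}$.}

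\subsection{Strings with a positive cosmological constant}\label{lambda}

The proof of Theorem 1 also applies to the equations $R_{\mu\nu}=\Lambda g_{\mu\nu}$ with $\Lambda>0$. For the metric
\begin{equation}
ds^2=W^{-1/2}\left(-N^2dt^2+L^2d\eta^2\right)+W\left(e^{-2\psi}d\theta^2+e^{2\psi}dz^2\right),
\end{equation}
they take the form of Eqs. (\ref{f1})--(\ref{f4}) with $\kappa$ replaced by $2\Lambda W^{3/2}$. The Linet--Tian solutions have $\psi=-m\eta$, $J\propto W$ and
\begin{equation}
w=-\frac{2m^2T}{1+bT},\qquad \nu\equiv\frac{N'}{N}=-b+\frac34w,\qquad b^2+3m^2=1,
\label{lt}
\end{equation}
with $X\equiv2\Lambda L^2W^{-1/2}=2m^2-2\nu w=-w'$. We take $m\neq0$, so that $|b|<1$; this leaves out only the solutions with constant $\psi$. The cosmic string exterior considered in Refs. \cite{richarte,mha} is the case $b=m=1/2$.

The steps that led to Eqs. (\ref{AC}) now give $B=A+C$ and
\begin{equation}
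C'-\nu C=wA,\qquad J^2\ddot C=wA'+\nu C'+X\left(A+\tfrac34C\right).
\label{AClt}
\end{equation}
We set $C=PR$ and $A=\Phi-nR$, with
\[
P=2m^2+bw=\frac{2m^2}{1+bT},\qquad n=\frac32m^2-b\nu .
\]
These functions satisfy
\[
w=-PT,\quad P'=-bX,\quad n'=\tfrac34bX,\quad nw=\nu P+bX,\quad P^2T'=2m^2X,
\]
and with these identities Eqs. (\ref{AClt}) reduce exactly to Eqs. (\ref{system}). The functions $P$, $1/P$ and $n$ are bounded, $w(0)=0$, and $w\to-2m^2/(1+b)<0$ as $\eta\to\infty$. Odd perturbations again have $\zeta=0$ and $C(\eta_a)=0$, and leave the shell unchanged. The arguments from Eqs. (\ref{system}) to Theorem 1 use nothing else, so we conclude:

\medskip\noindent\textbf{Theorem 3.} \textit{Theorem 1 also holds for the wormholes made from two copies of any Linet--Tian exterior (\ref{lt}).}

\section{Discussion}\label{disc}

We have shown that no choice of matter on the shell stabilizes the global string wormholes of Ref. \cite{bes}. The monotonic drift found there belongs to one particular pair of equations of state, whereas the exponential instability obtained here is present for all of them. It cannot be seen with a static exterior, because in the growing mode the size of the throat does not change. Nor can it be seen by including gravitational waves but perturbing both sides equally, since the shells of Eq. (\ref{window}) pass that test at every radius. In particular, the stability regions given by the static exterior criterion of Ref. \cite{mha} do not describe stable wormholes for any of the exteriors studied here, as long as the area flares out.

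The instability comes from the cylinder of maximal area, at which the zero frequency solution $T$ changes sign. In these spacetimes, a throat flares out precisely when that cylinder belongs to the region that is kept. For $a>x_{wh}$ the cylinder is cut away, the surface energy density is positive, and suitable shells have no growing modes. The flat exterior of a local string has no such cylinder, and our argument does not apply to it.

All our statements are linear. One growing mode suffices for instability, so Theorems 1 and 3 are not weakened by the restriction to diagonal cylindrical perturbations. The absence of growing modes in Theorem 2 is limited to that class, and we do not propose a microscopic model for the negative slopes it requires. The proof of instability uses two equal and distinct sides. It does not cover wormholes that join different exteriors, quotients in which the two sides are identified, or layers with bending rigidity. These cases, and the nonlinear outcome of the instability, remain open.

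\end{document}
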